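\documentclass[11pt]{article}

\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\qed}{\hspace*{\fill}$\Box$}
\newenvironment{proof}{\par\noindent{\bf Proof.}\ }{\qed\par\medskip}

\def\e{\ensuremath{\epsilon}}
\def\R{\ensuremath{\mathcal{R}}}
\def\Ex{\mathbf{E}}
\def\KL{\mathrm{KL}}
\def\halve{{\sffamily halve()}}
\def\dsample{{\sffamily delayed\_sample()}}

\begin{document}

\begin{center}
{\huge Deterministic Samples of Geometric Data} \\[4pt]
{\huge Streams with Nearly Logarithmic Size}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a deterministic algorithm that maintains an \e-approximation
of a stream of $n$ geometric objects while retaining, for fixed \e,
only $\lg^{1+o(1)}n$ of them. The exponent is optimal. If the shatter
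function is $O(m^d)$ with $d>1$, the algorithm retains
$O(L(\lambda/\e)^{\alpha})$ objects, where $\alpha=2d/(d+1)$,
$L=\lg(2+\e n)$ and $\lambda=\lg(2L/\e)$. The best previous
deterministic bound was $O(L(L/\e)^{\alpha})$. The algorithm also keeps
a table of counters, of size polynomial in $L/\e$. When objects fit in
a constant number of machine words the table can be eliminated, and we
improve the previous bound in total memory as well. Finally, we prove
that $\Omega(L/\e^2)$ objects must be retained for a range space of
VC-dimension $O(\lambda)$, where our algorithm retains
$O(\lambda^3L/\e^2)$.
\end{abstract}

%=====================================================================
\section{Introduction}
\label{sec:introduction}

A small sample is the most versatile summary of a data stream. It can
be handed to any static algorithm, and it can answer questions that
nobody had asked when the data went by. For geometric data the
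appropriate kind of sample is an \e-approximation, in which every range
receives its correct share of the points up to an additive error \e.
We would like to maintain one deterministically, so that the guarantee
holds for every stream, including a stream that reacts to the sample.

In the static setting the size of an \e-approximation does not depend
on the number $n$ of points. In a stream it does. The standard method,
{\em merge and reduce}, keeps one block of points for each of about
$\lg n$ levels, and it pays for these levels twice. The blocks must all
be stored, and each block must be enlarged, because the errors made at
different levels add up. In this paper we show that the second payment
can be almost entirely avoided, and that the first cannot.

Throughout, $0<\e\le 1/2$, and we write
\[
 L=\lg(2+\e n),\qquad \lambda=\lg(2L/\e),\qquad \alpha=\frac{2d}{d+1},
\]
where $d>1$ is a constant such that the ranges cut $O(m^d)$ different
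subsets out of any $m$ points. Thus $1<\alpha<2$, and for fixed \e\ we
have $\lambda=O(\lg\lg n)$.

\subsection{Related Work on Streaming Algorithms}

Bagchi, Chaudhary, Eppstein and Goodrich~\cite{bceg} gave the first
deterministic streaming algorithm for \e-approximations of general
range spaces. For any fixed $c>0$, its data structure holds
$O(\e^{-2}\lg^{3+2c}n\cdot\lg(\e^{-1}\lg n))$ points. Suri, T\'oth and
Zhou~\cite{stz} studied boxes and halfspaces. Karnin and
Liberty~\cite{kl} analyzed merge and reduce in terms of discrepancy.
They obtained $O(\e^{-1}L^2)$ points when the discrepancy of $m$ points
is bounded, and $O(\e^{-2}L^3)$ points when it is $O(\sqrt m)$. With
Matou\v{s}ek's discrepancy bound~\cite{mat95}, the same calculation
gives
\begin{equation}\label{eq:old}
 O\bigl(L\,(L/\e)^{\alpha}\bigr).
\end{equation}
This is the best deterministic bound we know of, whether one counts
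points or words. Randomized algorithms need no dependence on $n$ if the
stream is fixed in advance~\cite{achpwy,kl}. Ordinary random sampling,
however, can be defeated by an adaptive stream~\cite{by}.

More is known on the line, where the problem is that of approximating
quantiles. Greenwald and Khanna~\cite{gk} improved the merge and reduce
bound $O(L^2/\e)$ of Manku, Rajagopalan and Lindsay~\cite{mrl} to
$O(L/\e)$, by an argument that relies on the linear order. Cormode and
Vesel\'y~\cite{cv} proved that for $\e<1/32$ every deterministic
comparison-based quantile summary stores $\Omega(\e^{-1}\lg\e n)$ items,
however much other memory it has. On a bounded universe one can do
better by leaving the comparison model~\cite{gsw}.

\subsection{Our Results}

Our main result, Theorem~\ref{thm:main}, is a deterministic algorithm
that retains
\[
 O\bigl(L\,(\lambda/\e)^{\alpha}\bigr)
\]
points. It does not need to know $n$, and, like the algorithm
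of~\cite{bceg}, it sees the points only through a subsystem oracle. For
fixed \e\ the number of points drops from $\lg^{1+\alpha}n$ to
$\lg n\,(\lg\lg n)^{\alpha}$. On the line a subsystem oracle amounts to
comparisons, so by~\cite{cv} no such algorithm can retain $o(\lg n)$
points. For axis-parallel boxes in any fixed dimension we retain
$\lambda^{O(1)}L/\e$ points, within a factor $\lambda^{O(1)}$ of the
bound for quantiles.

Besides the points, this algorithm keeps one counter for each subset of
them that a range can cut out. The table has size polynomial in $L/\e$,
but it may be larger than~\eqref{eq:old}. Our second result,
Theorem~\ref{thm:words}, removes it when points and ranges fit in
$O(1)$ words, as they do for halfspaces or balls on a grid of
polynomial size. At the cost of a much larger running time, the
{\em total} memory becomes
\[
 O\bigl(\lambda\,(L/\e)^{\alpha}+\lambda L^2/\e\bigr)
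\]
words. This is smaller than~\eqref{eq:old} by a factor of order
$\min\{L,(L/\e)^{\alpha-1}\}/\lambda$.

Our third result, Theorem~\ref{thm:lower}, shows that the factor $L$
must in general multiply $\e^{-2}$, and not only $\e^{-1}$. For range
spaces of VC-dimension at most $C\lambda$, with $C$ a large constant,
it determines the number of points that must be retained to be
$L/\e^2$ up to a factor $\lambda^{O(1)}$, for all small \e\ and all
$n\ge\e^{-3}$.

These results leave some gaps. They give no improvement when $n$ is
polynomial in $1/\e$, since $\lambda$ and $L$ are then comparable. We do
not know whether the factor $\lambda^\alpha$ is needed, or whether the
total memory can be made nearly linear in $L$. And for constant $d$ we
do not rule out a bound close to $\e^{-\alpha}+L/\e$.

The method is as follows. When a block is split into two halves of low
discrepancy, either half may be kept. Earlier algorithms make this
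choice arbitrarily or at random~\cite{achpwy,kl}. We postpone the
choice for about as long as the block took to arrive, and then make it
with an entropy potential. A level can contribute to the error only to
the extent that ranges which agree on the older blocks disagree on this
one. The stored points admit only polynomially many intersection
patterns, so in effect only $O(\lambda)$ of the $L$ levels contribute at
any time.

Several ingredients are borrowed. The schedule of merges is that of the
exponential histograms of Datar et al.~\cite{dgim}. Choosing signs with
an exponential potential goes back to Spencer~\cite{spencer}. Weighted
sums of conditional entropies are known in game solving as dilated
entropies~\cite{hgps}. Compressing the blocks of merge and reduce
against a small anchor set, as we do in Section~\ref{sec:words},
follows the randomized algorithms for clustering of Wang, Woodruff, Xie
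and Zhou~\cite{wwxz}. The adversary of Section~\ref{sec:lower} uses
nested intervals, as do those of~\cite{by,cv}.

%=====================================================================
\section{Preliminaries on \e-Approximations and Halving}
\label{sec:prelim}

Let $(X,\R)$ be a range space. The {\em trace} of a range $R$ on a set
$Y$ is $R\cap Y$, and $\R|_Y$ is the set of all traces on $Y$. The
{\em shatter function} $\pi(m)$ is the largest value of $|\R|_Y|$ for
$|Y|\le m$. If the VC-dimension is $v$, then $\pi(m)\le(m+1)^v$. A
{\em subsystem oracle} lists $\R|_Y$ for a given $Y$, in time
polynomial in $|Y|$.

The elements of the stream are called {\em items}. Different items are
treated as distinct even if they are the same point of $X$. We write
$X_n$ for the first $n$ items. An algorithm {\em retains} an item from
its arrival until it discards it, and a discarded item cannot be
recovered. A {\em weighted \e-approximation} of $X_n$ is a set of
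retained items with nonnegative weights of total $n$, such that the
weight $Q(R)$ inside each range satisfies
\[
 \bigl|Q(R)-|R\cap X_n|\bigr|\le\e n .
\]
Such a set is also an \e-net: it meets every range that contains more
than $\e n$ items. The union of weighted \e-approximations of disjoint
parts of a stream is a weighted \e-approximation of their union.

We say that $D(k)\ge1$ is a {\em halving bound} if every set $Y$ of
$2k$ items can be split into sets $Y^+$ and $Y^-$ of $k$ items each,
with
\[
 \bigl|\,|R\cap Y^+|-|R\cap Y^-|\,\bigr|\le D(k)
 \qquad\mbox{for all }R\in\R.
\]
Let \halve\ be a routine that finds such a split. The following bounds
are known; see~\cite{matbook} for background.

\begin{lemma}\label{lm:halving}
The following are halving bounds.
\begin{enumerate}
\item[(a)] $O(k^{1/2-1/(2d)})=O(k^{1-1/\alpha})$, if $\pi(m)=O(m^d)$
  with $d>1$ {\rm\cite{mat95}}.
\item[(b)] $O\bigl(\sqrt{k\ln(2\pi(2k))}\bigr)$, for every range space.
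\item[(c)] $O(\lg^{m-1/2}2k)$, for axis-parallel boxes in
  $\mathbb{R}^m$ with $m$ fixed {\rm\cite{nikolov}}.
\end{enumerate}
\end{lemma}

These are usually stated for two-colorings whose classes may differ in
size. To obtain equal halves, include $Y$ among the ranges and then
recolor the surplus, which at most doubles the discrepancy. Repeated
halving shows that in case (a) every finite multiset has an unweighted
\e-approximation of size $O(\e^{-\alpha})$.

For our space bounds, \halve\ may use exhaustive search. It can also be
made to run in polynomial time, in case (b) by conditional
expectations, and in case (a) by using the deterministic algorithm of
Levy, Ramadas and Rothvoss~\cite{lrr} for the partial coloring step
of~\cite{mat95}.

From now on we add to \R\ the complements of its ranges. Halving bounds
are unaffected, and $m$ items have at most $2\pi(m)$ traces, where
$\pi$ still denotes the original shatter function. It now suffices to
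bound $Q(R)-|R\cap X_n|$ from above.

%=====================================================================
\section{A Potential for Errors at Many Levels}
\label{sec:potential}

This section is independent of streams. Let $\Omega$ be a finite
nonempty set of sequences $z=(z_1,\ldots,z_r)$. For a random sequence
$Z$ with distribution $q$ on $\Omega$, let
$H_j(q)=H(Z_j\mid Z_{<j})$ be the conditional entropy of its $j$th
term, in natural units. Given a function $U:\Omega\to\mathbb{R}$ and
positive {\em temperatures} $\tau=(\tau_1,\ldots,\tau_r)$, define
\[
 \Psi(U,\tau)=\max_q\Bigl\{\Ex_q U+\sum_{j=1}^r\tau_jH_j(q)\Bigr\}.
\]
Clearly $\Psi(U,\tau)\ge\max U$. Also, $\Psi$ is nondecreasing in $U$,
and adding a constant to $U$ adds the same constant to $\Psi$.

The maximum can be computed on the tree of prefixes of $\Omega$. Put
$\phi(z)=U(z)$ at the leaves. For a prefix $u$ of length $j-1$, with
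children $uc$, put
\begin{equation}\label{eq:gibbs}
 \phi(u)=\tau_j\ln\sum_c e^{\phi(uc)/\tau_j},\qquad
 p(c\mid u)=e^{(\phi(uc)-\phi(u))/\tau_j}.
\end{equation}
These conditional probabilities define a distribution $p$ with full
support, the {\em Gibbs distribution} of $(U,\tau)$. Along any sequence
we have $U(z)=\phi(\emptyset)+\sum_j\tau_j\ln p(z_j\mid z_{<j})$. Let
$K_j(q)\ge0$ be the Kullback--Leibler divergence of
$q(\cdot\mid Z_{<j})$ from $p(\cdot\mid Z_{<j})$, averaged over
$Z\sim q$. Taking expectations gives
\begin{equation}\label{eq:identity}
 \Ex_qU+\sum_j\tau_jH_j(q)+\sum_j\tau_jK_j(q)=\phi(\emptyset)
 \qquad\mbox{for every }q.
\end{equation}
Hence $\Psi(U,\tau)=\phi(\emptyset)$, and the maximum is attained at $p$.

We need to know how $\Psi$ responds to three operations. The first two
are simple.

\begin{lemma}[Append Step]\label{lm:append}
Let $\Omega'$ consist of sequences of length $r+1$ whose first $r$
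terms form a sequence in $\Omega$, and let $U'(z,c)\le U(z)$. If
$\tau'_j\le\tau_j+\gamma$ for $j\le r$ and $\tau'_{r+1}\le\gamma$, then
$\Psi(U',\tau')\le\Psi(U,\tau)+\gamma\ln|\Omega'|$.
\end{lemma}

\begin{proof}
For $q$ on $\Omega'$, the objective defining $\Psi(U',\tau')$ exceeds
the objective of the marginal of $q$ on $\Omega$ by at most
$\gamma\sum_{j\le r+1}H_j(q)$. By the chain rule this sum of entropies
is at most $\ln|\Omega'|$.
\end{proof}

\begin{lemma}[Forget Step]\label{lm:forget}
Suppose that $\tau_1\ge\cdots\ge\tau_r$ and $\tau_i=\tau_{i+1}$. Map
each $z\in\Omega$ to a sequence $z'$ of length $r-1$ by replacing the
pair $(z_i,z_{i+1})$ with a fixed function of that pair. Let $U'(z')$ be
the maximum of $U$ over the preimages of $z'$, and let $\tau'$ be $\tau$
with the entry $\tau_{i+1}$ deleted. Then
$\Psi(U',\tau')\le\Psi(U,\tau)$.
\end{lemma}

\begin{proof}
Given a random $Z'$, let $Z$ be a preimage of $Z'$ with $U(Z)=U'(Z')$.
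With $\tau_{r+1}=0$, summation by parts gives
\[
 \sum_j\tau_jH(Z_j\mid Z_{<j})=\sum_j(\tau_j-\tau_{j+1})H(Z_{\le j}).
\]
The coefficients are nonnegative, and the one with $j=i$ vanishes. The
corresponding sum for $Z'$ has the same remaining coefficients. Each
prefix of $Z'$ is a function of the corresponding prefix of $Z$, so it
has no more entropy.
\end{proof}

The third operation adds an error $f$ to $U$. The point of the next
lemma is that the second-order effect of $f$ need not be charged to the
potential at all. A small drop in temperature pays for it.

\begin{lemma}[Cooling Step]\label{lm:cool}
Let $f:\Omega\to\mathbb{R}$ depend only on $z_{\le s}$ and take its
values in an interval of length $\Delta$. Suppose that the positive
temperatures $\tau$ and $\tau'$ satisfy
\[
 (\tau'_j)^2\le\tau_j^2-4\Delta^2\quad(j\le s),\qquad
 \tau'_j\le\tau_j\quad(j>s).
\]
Then $\Psi(U+f,\tau')\le\Psi(U,\tau)+\Ex_pf$, where $p$ is the Gibbs
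distribution of $(U,\tau)$.
\end{lemma}

\begin{proof}
We begin with an inequality for a single term. Let $a$ and $b$ be
distributions on a finite set, with $b$ of full support. Let $g$ take
values in an interval of length $\Delta$, and let $\theta\ge2\Delta$ be
positive. We claim that
\begin{equation}\label{eq:onestep}
 \Ex_ag-\Ex_bg\le\theta\,\KL(a\|b)+\frac{2\Delta^2}{\theta}H(a).
\end{equation}
Let $c^*$ be a most likely outcome of $a$, and shift $g$ so that
$g(c^*)=0$. Then $|g|\le\Delta$, and
\[
 \Ex_ag^2\le\Delta^2(1-a(c^*))\le\Delta^2\ln\frac1{a(c^*)}\le\Delta^2H(a).
\]
Put $\rho^2=\sum_c(\sqrt{a(c)}-\sqrt{b(c)})^2$. Applying
$-\ln x\ge1-x$ to $x=\sqrt{b(c)/a(c)}$ shows that
$\rho^2\le\KL(a\|b)$. Since
$a-b=2\sqrt a(\sqrt a-\sqrt b)-(\sqrt a-\sqrt b)^2$, the
Cauchy--Schwarz inequality gives
\[
 \Ex_ag-\Ex_bg\le2\rho\Delta\sqrt{H(a)}+\Delta\rho^2
 \le\frac\theta2\rho^2+\frac{2\Delta^2}{\theta}H(a)+\frac\theta2\rho^2,
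\]
which proves~\eqref{eq:onestep}.

For $j\le s$ the hypothesis implies $\tau_j\ge2\Delta$ and
$\tau'_j\le\tau_j-2\Delta^2/\tau_j$. Define
$f_j(u)=\Ex_p[f\mid Z_{\le j}=u]$, so that $f_0=\Ex_pf$ and $f_s=f$.
For any distribution $q$,
\[
 \Ex_qf-\Ex_pf=\sum_{j=1}^s\Ex_q\bigl[f_j(Z_{\le j})-f_{j-1}(Z_{<j})\bigr].
\]
Given $Z_{<j}=u$, the $j$th term is the left side
of~\eqref{eq:onestep} with $a=q(\cdot\mid u)$, $b=p(\cdot\mid u)$ and
$g(c)=f_j(uc)$. Taking $\theta=\tau_j$ and averaging over $u$, we get
\[
 \Ex_qf\le\Ex_pf+\sum_{j\le s}\bigl(\tau_jK_j(q)+(\tau_j-\tau'_j)H_j(q)\bigr).
\]
Add $\Ex_qU+\sum_j\tau'_jH_j(q)$ to both sides. By~\eqref{eq:identity},
the right side is then at most $\Ex_pf+\Psi(U,\tau)$.
\end{proof}

%=====================================================================
\section{Computing \e-Approximations in Geometric Streams}
\label{sec:algorithm}

We first fix a block size $k$, and write $D=D(k)$. The algorithm,
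\dsample, maintains a buffer of fewer than $k$ items of weight $1$, and
a list of {\em blocks} $B_1,\ldots,B_r$, oldest first. Block $B_j$
consists of $k$ items, each of weight $w_j$, a power of two. The buffer
and the blocks together form the sample $Q$.

A full buffer becomes a new block of weight $1$. Two blocks of equal
weight are merged only when a {\em third} block of that weight appears,
and it is the two older ones that are merged. This is the delay
mentioned in the introduction. By induction, the weights are
nonincreasing along the list, and every power of two up to $w_1$
occurs. Each occurs at most twice, except that one may occur three
times while merges are in progress.

Let $N=B_1\cup\cdots\cup B_r$. We regard a trace on $N$ as the sequence
$(R\cap B_1,\ldots,R\cap B_r)$, and take $\Omega=\R|_N$. The algorithm
stores an integer $U(z)$ for each $z\in\Omega$, and maintains the
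invariant
\begin{equation}\label{eq:invariant}
 Q(R)-|R\cap X_n|\le U(R\cap N)\qquad\mbox{for all }R\in\R.
\end{equation}
Initially $r=0$, and $\Omega$ contains only the empty sequence, with
value $0$.

The temperature of a block is roughly proportional to its age. Let
\begin{equation}\label{eq:temp}
 a_j=1+\sum_{m>j}w_m,\qquad
 \tau_j=6D\,\Bigl(a_j^2-\frac14\sum_{m\ge j}w_m^2\Bigr)^{1/2}.
\end{equation}
The subtracted term makes a merge cool exactly those blocks that
Lemma~\ref{lm:cool} requires. Figure~\ref{fig:algorithm} gives the
algorithm in full.

\begin{figure}[ht]
\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\small
\begin{tabbing}
012\=012\=012\=012\=\kill
{\bfseries \dsample}\\
\>Put each arriving item in the buffer. When the buffer holds $k$ items:\\[2pt]
\>\>{\sffamily /* Append */}\\
\>\>Move them to a new last block, of weight $1$.\\
\>\>Give each trace on the enlarged $N$ the value $U$ of its restriction to the old $N$.\\[2pt]
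\>\>While three blocks $B_i,B_{i+1},B_{i+2}$ have the same weight $w$:\\
\>\>\>{\sffamily /* Decide which half to keep */}\\
\>\>\>Split $B_i\cup B_{i+1}$ into $Y^+$ and $Y^-$ using \halve.\\
\>\>\>Let $f(z)=w\,(|z\cap Y^+|-|z\cap Y^-|)$.\\
\>\>\>Compute the Gibbs distribution $p$ of $(U,\tau)$ from (\ref{eq:gibbs}) and (\ref{eq:temp}).\\
\>\>\>If $\Ex_pf>0$, exchange $Y^+$ and $Y^-$, so that $f$ changes sign.\\
\>\>\>{\sffamily /* Merge */}\\
\>\>\>Replace $B_i$ and $B_{i+1}$ by the block $Y^+$, of weight $2w$, and discard $Y^-$.\\
\>\>\>Give each trace $z'$ on the reduced $N$ the value\\
\>\>\>\>$\max\{U(z)+f(z): z\mbox{ restricts to }z'\}$.
\end{tabbing}
\end{minipage}}
\end{center}
\caption{Maintaining a weighted sample of a geometric stream.}
\label{fig:algorithm}
\end{figure}

\paragraph{Correctness.}
An arriving item adds the same amount to $Q(R)$ and to $|R\cap X_n|$. A
merge adds exactly $f(R\cap N)$ to $Q(R)$. So the updates
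preserve~\eqref{eq:invariant}. To bound $U$ we need the following
properties of the temperatures.

\begin{lemma}\label{lm:temp}
Before and after every append and every merge, the temperatures are
positive and nonincreasing along the list. Moreover:
\begin{enumerate}
\item[(a)] An append raises each existing temperature by at most
  $6\sqrt2D$, and the new block has temperature at most $6D$.
\item[(b)] A merge of $B_i$ and $B_{i+1}$, of weight $w$, lowers
  $\tau_j^2$ by $18D^2w^2$ for $j<i$, and leaves the temperatures of
  the younger blocks unchanged. The merged block has squared
  temperature $\tau_{i+1}^2-27D^2w^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every power of two below $w_j$ is the weight of a younger block. Hence
$a_j\ge w_j$, and $w_{j+1}\ge w_j/2$ for $j<r$. It follows that
$\sum_{m\ge j}w_m^2\le w_j^2+(a_j-1)^2\le2a_j^2$, so
\[
 6Da_j/\sqrt2\le\tau_j\le6Da_j.
\]
The temperatures are nonincreasing because
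\[
 \frac{\tau_j^2-\tau_{j+1}^2}{36D^2}
 =w_{j+1}(a_j+a_{j+1})-\frac{w_j^2}4\ge\frac{w_j^2}2-\frac{w_j^2}4>0.
\]

An append increases $a_j$ by one, and so increases $\tau_j^2$ by at
most $36D^2(2a_j+1)$. The old and new values of $\tau_j$ add up to at
least $6D(2a_j+1)/\sqrt2$. Dividing gives the first part of (a). The
new block has $a=1$, which gives the second.

In a merge, $a_j$ is unchanged for $j<i$, and the sum of squares
in~\eqref{eq:temp} grows by $4w^2-2w^2$. The merged block has the same
value of $a$ as $B_{i+1}$ had, and its sum of squares is larger by
$4w^2-w^2$. Nothing changes for the younger blocks. This gives (b).
\end{proof}

\begin{theorem}\label{thm:general}
Let $k,h\ge1$ and $M=2\pi((2h+3)k)$. On a stream of at most $2^hk$
items, \dsample\ retains at most $(2h+3)k$ items and keeps a table of
at most $M$ integers. After $n$ items, every range satisfies
\[
 \bigl|Q(R)-|R\cap X_n|\bigr|\le 9\,\frac{D(k)}k\,n\ln M .
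\]
\end{theorem}

\begin{proof}
There are at most $h+1$ distinct weights. So the algorithm holds at
most $2h+2$ blocks together with either a buffer or one further block.
This bounds the number of items, and shows that $|\Omega|\le M$.

The potential $\Psi(U,\tau)$ starts at $0$. By Lemmas~\ref{lm:append}
and~\ref{lm:temp}(a), an append raises it by at most $6\sqrt2D\ln M$.

Now consider a merge of $B_i$ and $B_{i+1}$. The function $f$ depends
only on $z_{\le i+1}$, and its values lie in an interval of length
$\Delta=2wD$. Define temperatures $\tau'$ on the {\em old} list by
giving $B_i$ and $B_{i+1}$ the temperature of the merged block, and
giving every other block its temperature after the merge. By
Lemma~\ref{lm:temp}(b) and $\tau_i\ge\tau_{i+1}$,
\[
 (\tau'_j)^2\le\tau_j^2-18D^2w^2\le\tau_j^2-4\Delta^2\qquad(j\le i+1),
\]
and $\tau'_j=\tau_j$ for $j>i+1$. Lemma~\ref{lm:cool} therefore gives
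$\Psi(U+f,\tau')\le\Psi(U,\tau)+\Ex_pf$. The sequence $\tau'$ is
nonincreasing and has $\tau'_i=\tau'_{i+1}$. So Lemma~\ref{lm:forget}
applies to the map $(z_i,z_{i+1})\mapsto(z_i\cup z_{i+1})\cap Y^+$, and
shows that the potential after the merge is at most $\Psi(U+f,\tau')$.
Since $\Ex_pf\le0$, the merge does not raise the potential.

After $n$ items there have been at most $n/k$ appends. Hence
$\max U\le\Psi\le6\sqrt2\,(n/k)D\ln M$. The theorem follows by
applying~\eqref{eq:invariant} to $R$ and to its complement.
\end{proof}

The proof leaves room for rounding. There are fewer merges than
appends, and $(9-6\sqrt2)\ln2>1/4$, so it is enough to ensure
$\Ex_pf\le1/4$ at each merge. Numbers of $O(\lg(nM))$ bits suffice for
this.

\paragraph{Space and Time.}
It remains to choose $k$, and to do so without knowing $n$.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm, using a subsystem oracle and no
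advance knowledge of $n$, that maintains a weighted \e-approximation of
the stream and retains at most $S$ items, where
\begin{enumerate}
\item[(a)] $S=O(L(\lambda/\e)^{\alpha})$, if $\pi(m)=O(m^d)$ with $d>1$;
\item[(b)] $S=O(L\,\e^{-2}v^3(\lambda+\lg v)^3)$, if the VC-dimension is
  at most $v$, where $v\ge1$;
\item[(c)] $S=O(L\,\e^{-1}\lambda^{m+1/2})$, for axis-parallel boxes in
  $\mathbb{R}^m$ with $m$ fixed.
\end{enumerate}
Between updates it also stores $O(\pi(S))$ integers of $O(\lg n)$ bits.
In case (a), its working space and time per item are polynomial in
$L/\e$, and it can output an unweighted \e-approximation of size
$O(\e^{-\alpha})$ at any time.
\end{theorem}

\begin{proof}
Run \dsample\ in phases, with $h=1,2,4,8,\ldots$\,. Let $k_h$ be the
least $k$ such that
\begin{equation}\label{eq:k}
 9D(k)\ln\bigl(2\pi((2h+3)k)\bigr)\le\e k,
\end{equation}
using the known upper bounds for $D$ and $\pi$. The phase with
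parameter $h$ handles the next $2^hk_h$ items. When it ends we keep its
blocks and drop its table. By Theorem~\ref{thm:general}, each phase
supplies a weighted \e-approximation of its own items, and we maintain
the union of these.

The numbers $k_h$ are nondecreasing, and $k_h\ge1/\e$. If the current
phase has $h\ge2$, then the preceding one alone contained at least
$2^{h/2}/\e$ items. Thus $h=O(L)$. All phases together retain
$O(hk_h)$ items, by a geometric sum.

Now apply Lemma~\ref{lm:halving}. In case (a), \eqref{eq:k} holds once
$k^{1/\alpha}\ge C\e^{-1}\ln(2hk)$ for a suitable constant $C$, so
$k_h=O((\lambda/\e)^\alpha)$. In cases (b) and (c) it holds once
$k\ge C\e^{-2}v^3\ln^3(2hk)$ and $k\ge C\e^{-1}\ln^{m+1/2}(2hk)$,
respectively. This gives the stated values of $S$.

The table can be stored as a list of values in lexicographic order of
the traces, which the oracle regenerates when needed. Each append or
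merge takes time polynomial in $S$ and $\pi(S)$, plus at most one call
to \halve. For an unweighted output, round the weights down to
multiples of $\e n/S$. This gives a multiset of at most $S/\e$ items, to
which we apply repeated halving. The total error is $O(\e)$, and we
rescale \e.
\end{proof}

\subsection{Dispensing with the Table}
\label{sec:words}

The table records how far the sample is from the truth. Instead of
storing it, we can recompute it from any sufficiently accurate estimate
of the truth. That estimate need not consist of stream items, so it can
be compressed.

Call a range space {\em word-sized} if its points and ranges have names
of $O(1)$ words, and if validity of a name and membership of a point in
a range can be tested in $O(1)$ words of space. A word has at least
$\lg n$ bits. Halfspaces and balls on a grid of fixed dimension and
polynomial side length are examples.

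\begin{theorem}\label{thm:words}
Let $(X,\R)$ be word-sized, with $\pi(m)=O(m^d)$ and $d>1$. A weighted
\e-approximation of the stream can be maintained deterministically so
that, for $n\ge\e^{-2}$, the total memory used, including working
space, is $O(\lambda(L/\e)^\alpha+\lambda L^2/\e)$ words.
\end{theorem}

\begin{proof}
Note that $\lambda=O(L)$. We use the same phases as before, and
describe one of them. Let $\eta=\e/(h+1)$, and let $\kappa$ be the
least integer with $\kappa\ge k_h$ and $D(\kappa)\le\eta\kappa$. Then
$\kappa=O((L/\e)^\alpha)$ and $\lg(1/\eta)=O(\lambda)$. Below,
``first'' refers to the lexicographic order of names.

We start with an encoding for a multiset $W$ of $\kappa$ points. Say
that a set $A$ {\em anchors} $W$ if any two ranges with the same trace
on $A$ differ on at most $\eta\kappa$ points of $W$. The \e-net
theorem~\cite{hw}, applied to symmetric differences of ranges, gives
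such a set of size $O(\eta^{-1}\lg\eta^{-1})$. For each trace on $A$,
take the first range having that trace. Classify the points of $X$
according to which of these $\eta^{-O(1)}$ ranges contain them. The
dual range space has bounded VC-dimension~\cite{assouad}, so there are
$\eta^{-O(1)}$ classes. We number them in the order of their first
points.

The code for $W$ consists of $A$ and the class numbers of the points of
$W$. It takes $O(\lambda/\eta)$ words and $O(\kappa\lambda)$ further
bits. To decode it, find the first multiset $W'$ that has these class
numbers and is anchored by $A$. One exists, since $W$ qualifies. The
multisets $W$ and $W'$ have equal counts in each chosen range, and
every range has the same trace on $A$ as a chosen one. Hence
\[
 \bigl|\,|R\cap W|-|R\cap W'|\,\bigr|\le2\eta\kappa
 \qquad\mbox{for all }R\in\R.
\]
Encoding and decoding can be done by enumeration in
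$O(\kappa+\lambda/\eta)$ words.

Alongside \dsample, we run ordinary merge and reduce on codes. It has
its own buffer, which is encoded with weight $1$ whenever it reaches
$\kappa$ items. Two codes of weight $w$ are decoded, united, halved,
and encoded with weight $2w$. Let $V(R)$ be the weight in $R$ of this
buffer and the decoded multisets. Creating a code of weight $w$ changes
$V(R)$ by at most $3\eta w\kappa$. During the first $t$ items of the
phase, at most $t/(w\kappa)$ such codes are created, and there are at
most $h+1$ values of $w$. So these bounds add up to at most $3\e t$.
In particular, $V(R)$ is within $3\e t$ of the true count.

In \dsample\ we now replace the stored table by
\[
 U(z)=\max\{Q(R)-V(R):R\in\R,\ R\cap N=z\}.
\]
The arrival of an item does not change $Q-V$. At an append, $U$
satisfies the hypothesis of Lemma~\ref{lm:append}. At a merge, it
changes exactly as in Figure~\ref{fig:algorithm}. Creating a code of
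weight $w$ raises $U$, and hence $\Psi$, by at most $3\eta w\kappa$.
The proof of Theorem~\ref{thm:general}, together with~\eqref{eq:k},
therefore gives $Q(R)-V(R)\le\e t+3\e t$. So $Q$ is a weighted
$7\e$-approximation, and we rescale \e.

Any value $U(z)$ can be recomputed by running through all ranges and
decoding the codes one at a time. We evaluate~\eqref{eq:gibbs} and
$\Ex_pf$ by a depth-first traversal of the tree of prefixes, naming
each prefix by the first range that has it. The stack takes $O(L)$
words. There are $O(L)$ codes, and a word has $\Omega(L)$ bits, so the
codes occupy $O(L\lambda/\eta+\kappa\lambda)$ words. This is within the
stated bound. So is the sample, because
$L\lambda^\alpha=O(\lambda L^\alpha)$.
\end{proof}

%=====================================================================
\section{Applications}
\label{sec:applications}

The most direct application is {\em range counting}: the weight $Q(R)$
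answers a query $R$ to within $\e n$. For $m\ge2$, halfspaces in
$\mathbb{R}^m$ have $d=m$. So Theorem~\ref{thm:main} supports halfspace
queries with $O(L(\lambda/\e)^{2m/(m+1)})$ retained points. For fixed
\e\ in the plane, this is $O(\lg n\,(\lg\lg n)^{4/3})$ points,
where~\eqref{eq:old} gives $O(\lg^{7/3}n)$.

\subsection{Robust Statistics}

Bagchi et al.~\cite{bceg} reduce several problems of robust statistics
to \e-approximations. Their reductions use only the approximation
property, so they apply to our samples. All the ranges involved have
polynomial shatter function. Since $\alpha<2$, we retain
$O(L\lambda^2/\e^2)$ points in each case below, and
Theorem~\ref{thm:words} bounds the total memory for data on a grid.

\paragraph{Tukey Depth and Regression Depth.}
These are minima of range counts, over halfspaces and double wedges
respectively. The sample gives the depth of every candidate fit to
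within \e, and a deepest fit to the sample is within $2\e$ of the
greatest depth.

\paragraph{Simplicial Depth and the Theil--Sen Estimator.}
In the plane, the reductions of~\cite{bceg} give simplicial depth to
within $O(\sqrt\e)$ using wedges. Using parallelograms, they give a
slope whose normalized rank is within $O(\e^{1/3})$ of the median.

\paragraph{Least Median of Squares.}
With balls or slabs as ranges, the smallest range containing a
$\frac12+\e$ fraction of the sample gives a fit with breakdown point
$\frac12-2\e$~\cite{bceg}.

%=====================================================================
\section{A Lower Bound on the Number of Retained Items}
\label{sec:lower}

We now show that an algorithm may have to keep about $\e^{-2}$ items
for each of the $L$ levels. The bound places no restriction on the
algorithm's other memory, its running time, or its access to
coordinates. We require only that the sample consist of retained items.
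A {\em coordinate halfspace} in $\mathbb{R}^m$ is a set
$\{x:x_j\le a\}$.

\begin{theorem}\label{thm:lower}
Let $\e<1/56$ and $n\ge\e^{-3}$. For some $m=O(L/\e^4)$, every
deterministic algorithm that maintains a weighted \e-approximation for
coordinate halfspaces in $\mathbb{R}^m$ must retain $\Omega(L/\e^2)$
items at some point during some stream of length at most $n$.
\end{theorem}

This range space has $\pi(s)\le ms+1$, and hence VC-dimension
$O(\lambda)$. By Lemma~\ref{lm:halving}(b), condition~\eqref{eq:k} holds
with $k=O(\lambda^3/\e^2)$. Our algorithm therefore retains
$O(\lambda^3L/\e^2)$ items, and the bound is tight up to the factor
$\lambda^3$.

We need a short list of sign vectors that can be used to favor any
chosen subset of $b$ positions.

\begin{lemma}\label{lm:patterns}
For every $b\ge1$ there are numbers $\mu$ and $\gamma\ge1/(7\sqrt b)$,
and vectors $u^1,\ldots,u^q\in\{\pm1\}^b$ with $q=O(b^2)$, such that
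for all $z\in\{\pm1\}^b$ and all $i$,
\[
 \Bigl|\,\frac1q\,\#\{j:\langle u^j,z\rangle>0\mbox{ and }u^j_i=1\}
 -(\mu+\gamma z_i)\Bigr|\le\frac\gamma8 .
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be a sum of $b$ independent random signs, and put
$\mu=\Pr[\sigma>0]/2$ and $\gamma=\Ex|\sigma|/(4b)$. Let $u$ be a
uniformly random sign vector. The indicator of $u_i=1$ is $(1+u_i)/2$,
and by symmetry
$\Ex[u_i\mathbf{1}_{\langle u,z\rangle>0}]=z_i\Ex|\sigma|/(2b)$. So the
probability that $\langle u,z\rangle>0$ and $u_i=1$ is
$\mu+\gamma z_i$. Since $\Ex\sigma^2=b$ and $\Ex\sigma^4\le3b^2$,
H\"older's inequality gives $\Ex|\sigma|\ge\sqrt{b/3}$, which is the
bound on $\gamma$. Choose the $u^j$ independently. By Hoeffding's
inequality, the conclusion fails with probability at most
$b2^{b+1}\exp(-q\gamma^2/32)$. This is less than $1$ for some
$q=O(b^2)$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:lower}.}
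Let $b$ be the largest power of two with $28\sqrt b<1/\e$. Then $b\ge4$
and $b=\Theta(\e^{-2})$. Let $h=\lfloor\lg(n/b)\rfloor+1$, which is
$\Theta(L)$ because $n\ge\e^{-3}$. We construct a stream of $b2^{h-1}$
items. It has $m=hq$ coordinates, indexed by pairs $(\ell,j)$ with
$0\le\ell<h$ and $1\le j\le q$.

At {\em level} $\ell$, divide the stream into {\em segments} of
$2^\ell$ consecutive items, and into {\em windows} of $b$ consecutive
segments. Call a segment {\em alive} if the algorithm still retains one
of its items after processing the last item of its window. Otherwise
call it {\em dead}.

For each coordinate $(\ell,j)$ we keep an open interval, initially
$(0,1)$, and proceed as follows in each window of level $\ell$.
\begin{itemize}
\item An item in the $i$th segment is placed, in this coordinate, at
  the left trisection point of the interval if $u^j_i=1$, and at the
  right trisection point otherwise.
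\item At the end of the window, let $z_i=-1$ if the $i$th segment is
  alive and $z_i=1$ if it is dead. Replace the interval by its open
  middle third if $\langle u^j,z\rangle>0$, and by its open left third
  otherwise.
\end{itemize}
The algorithm is deterministic, so these rules define a fixed stream.

At the end, choose a threshold in the final interval of coordinate
$(\ell,j)$, and let $R_{\ell,j}$ be the corresponding halfspace. The
intervals are nested. So an item in the $i$th segment of a window with
sign vector $z$ lies in $R_{\ell,j}$ exactly when
$\langle u^j,z\rangle>0$ and $u^j_i=1$. Let $g_\ell(x)$ be the fraction
of $R_{\ell,1},\ldots,R_{\ell,q}$ that contain $x$. By
Lemma~\ref{lm:patterns}, $g_\ell$ is within $\gamma/8$ of $\mu-\gamma$
on the alive segments of level $\ell$, and within $\gamma/8$ of
$\mu+\gamma$ on the dead ones.

Suppose that at least a quarter of the segments of level $\ell$ are
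dead. Then the mean of $g_\ell$ over the stream is at least
$\mu-5\gamma/8$. Every item of the final sample lies in an alive
segment, so the weighted mean over the sample is at most
$\mu-7\gamma/8$. Some $R_{\ell,j}$ then has normalized error at least
$\gamma/4\ge1/(28\sqrt b)>\e$, a contradiction. Hence, at every level,
the first half of a window contains on average more than $b/4$ alive
segments.

It remains to show that the levels need different items. Suppose that
at most $S$ items are ever retained at once. If item $t$ lies in the
last quarter of its level-$\ell$ window, let $c_\ell(t)$ be the number
of alive segments in the first half of that window. Otherwise let
$c_\ell(t)=0$. The average of $c_\ell(t)$ over $t$ exceeds $b/16$. Each
segment counted by $c_\ell(t)$ contains an item that is retained at
time $t$, and whose age at that time is strictly between $b2^\ell/4$
and $b2^\ell$. A given age meets this condition for at most two values
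of $\ell$. Therefore $\sum_\ell c_\ell(t)\le2S$ for every $t$.
Averaging over $t$ gives $S\ge hb/32=\Omega(L/\e^2)$.
\qed

{\footnotesize\raggedright
}

\end{document}
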